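\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\db}{\bar\partial}

\begin{document}
\title[Birational invariance of almost complex plurigenera]{A short proof of the birational invariance of almost complex plurigenera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Zhang proved that a degree one pseudoholomorphic map between closed almost complex $4$-manifolds preserves the plurigenera, the Kodaira dimension and the irregularity. We give a short, self-contained proof, which is valid in every dimension.

The main observation is that a pseudoholomorphic curve transverse to such a map stays in the open set where the map has an inverse. Sections are extended from this set by Sard's theorem and the mean value formula on a disk. No structure theory for the exceptional set is needed.
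\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The plurigenera and the Hodge numbers $h^{p,0}$ of a compact complex manifold are among its oldest birational invariants. Their invariance is usually deduced from two facts: a birational morphism can be inverted away from an analytic set of complex codimension at least two, and holomorphic sections extend across such a set.

Chen and Zhang \cite{CZ} studied these invariants on a closed almost complex $2n$-manifold $(X,J)$. The bundles $\Lambda^{p,0}X$, among them $\mathcal K_X=\Lambda^{n,0}X$, and their tensor powers carry natural $\db$ operators. Writing $H^0$ for the kernel, they set
$$P_m(X,J)=\dim H^0(X,\mathcal K_X^{\otimes m}),\qquad h^{p,0}(X)=\dim H^0(X,\Lambda^{p,0}X).$$
The Kodaira dimension $\kappa^J(X)$ is $-\infty$ if $P_m=0$ for all $m\ge1$, and is $\limsup_{m\to\infty}\log P_m/\log m$ otherwise. Following \cite{Z}, the role of birational morphisms is played by pseudoholomorphic maps of degree one. Theorem 1.3 of \cite{CZ} states that such maps preserve $P_m$, $\kappa^J$ and $h^{1,0}$ in real dimension $4$. It is the case $n=2$ of the next result, which combines Theorem \ref{iso} and Corollary \ref{numbers}.

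\begin{thm}\label{main}
Let $u:(X,J_X)\to(Y,J_Y)$ be a pseudoholomorphic map of degree one, where $X$ and $Y$ are closed almost complex manifolds of dimension $2n$. For all $m\ge1$ and $0\le p\le n$,
$$P_m(X,J_X)=P_m(Y,J_Y),\qquad \kappa^{J_X}(X)=\kappa^{J_Y}(Y),\qquad h^{p,0}(X)=h^{p,0}(Y).$$
\end{thm}

The proof in \cite{CZ} follows the classical plan. Its first half is Zhang's theorem \cite[Theorem 1.5]{Z} that, in dimension $4$, the map $u$ is invertible over the complement of a finite set. That theorem depends on showing that the critical set of $u$ is a pseudoholomorphic curve. This in turn takes an almost complex structure on a jet bundle, positivity of intersections, a Hausdorff measure estimate, and Taubes' theorem on positive cohomology assignments \cite[Proposition 6.1]{T}. The second half is a Hartogs theorem at a point, obtained by comparing extensions along several foliations by disks. Further birational invariants have since been found, also in dimension $4$; see \cite{BZ}, \cite[Theorem 2.6]{CZ2} and the survey \cite[\S2.3]{Z3}. We know of no earlier proof of Theorem \ref{main} for $n\ge3$.

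Our argument uses none of these results, and it never describes or measures the critical set. Let $X_0\subset X$ be the set where $du$ is invertible, and let $Y_0=u(X_0)$. Counting preimages shows that $u:X_0\to Y_0$ is an isomorphism. In place of the structure theorem we use the following fact (Proposition \ref{key}):
\begin{center}
\emph{a pseudoholomorphic curve in $Y$ which is transverse to $u$ lies in $Y_0$.}
\end{center}
The reason is that transversality turns $u$ into a holomorphic map of Riemann surfaces, and degree one forbids branch points. By Sard's theorem, generic curves therefore miss $Y\setminus Y_0$. We call a closed set with this property \emph{avoidable} (Definition \ref{avoid}). The property is all that one needs in order to extend sections, as we show in Theorem \ref{hartogs}.

\begin{thm}\label{hartogsintro}
On an almost complex manifold, pseudoholomorphic sections of a vector bundle extend uniquely across avoidable sets.
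\end{thm}

The extension is given by a single average over a circle, so its smoothness is immediate. Points are avoidable when $n\ge2$, and hence the Hartogs theorem \cite[Theorem 1.4]{CZ} is a special case.

Several of the ingredients are known, although we prove them in the form we need. Integrating over a circle which misses the singular set is the classical method of Hartogs; see \cite{Sh} for closed sets of small Hausdorff measure in $\C^n$. It is applied along pseudoholomorphic disks in \cite{CZ}. Local disks go back to Nijenhuis and Woolf \cite{NW}, disks through two nearby points appear in Debalme \cite[Lemma 1]{De}, and their construction by the implicit function theorem is standard (cf.\ \cite{Si}). Disks are used for unique continuation in \cite[Proposition 2.3]{Z}. The almost complex structure on the total space of a bundle is that of de Bartolomeis and Tian \cite{DT}. What we add is Proposition \ref{key}, together with the observation that it suffices for the extension.

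Section \ref{not} fixes notation and reduces sections to functions. Section \ref{disks} proves Theorem \ref{hartogsintro}, and Section \ref{bir} proves Theorem \ref{main}.

\section{Notations}\label{not}

Manifolds are second countable, and all objects are smooth unless we say otherwise. An almost complex manifold is oriented by its almost complex structure. As usual when speaking of degree, closed manifolds are connected. A map is \emph{pseudoholomorphic} if its differential is complex linear. The open unit disk in $\C$ is denoted by $D$.

Besides the implicit function theorem and elementary function theory, we use three classical results.
\begin{enumerate}[(A)]
\item \emph{Sard's theorem} \cite{Sa}. The critical values of a $C^k$ map $W\to P$ have measure zero if $k\ge\max\{1,\dim W-\dim P+1\}$.
\item \emph{Isothermal coordinates} \cite{Ch}. A real surface with an almost complex structure of class $C^1$ is a Riemann surface.
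\item \emph{The Cauchy--Green operator} \cite[Chapter I]{V}. For $k\ge0$ and $0<\alpha<1$, the operator $\p/\p\bar z:C^{k+1,\alpha}(\overline D)\to C^{k,\alpha}(\overline D)$ has a bounded linear right inverse.
\end{enumerate}

Let $E$ be a complex vector bundle over an almost complex manifold $M$. A \emph{pseudoholomorphic structure} on $E$ is a linear operator $\db_E:\Gamma(E)\to\Gamma(\Lambda^{0,1}M\otimes E)$ with $\db_E(fs)=\db f\otimes s+f\db_Es$. Its kernel $H^0(M,E)$ is the space of \emph{pseudoholomorphic sections}. On $\Lambda^{p,0}M$ we take the component of $d$ with values in $\Lambda^{p,1}M\cong\Lambda^{0,1}M\otimes\Lambda^{p,0}M$. The product rule then gives a pseudoholomorphic structure on
$$E_M^{p,m}=(\Lambda^{p,0}M)^{\otimes m}.$$
Pullback by a pseudoholomorphic map $u:X\to Y$ commutes with $d$, with the decomposition into types, and with tensor products. It therefore defines a linear map
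\begin{equation}\label{pull}
u^*:H^0(Y,E_Y^{p,m})\longrightarrow H^0(X,E_X^{p,m}).
\end{equation}

It is convenient to view a section $s$ of $E$ as the fiberwise linear function $\hat s(\xi)=\langle\xi,s\rangle$ on the total space of the dual bundle $\pi:E^*\to M$.

\begin{lem}[cf.\ \cite{DT}]\label{total}
There is an almost complex structure on $E^*$ such that $\pi$ is pseudoholomorphic, and such that a local section $s$ of $E$ is pseudoholomorphic if and only if the function $\hat s$ is.
\end{lem}

\begin{proof}
For a local section $s$, let $\theta_s$ be the $1$-form on $E^*$ whose value at $\xi$ is $d\hat s-\pi^*\langle\xi,\db_Es\rangle$. Let $\Lambda$ be the pointwise span of $\pi^*\Lambda^{1,0}M$ and all the $\theta_s$. The Leibniz rule gives $\theta_{fs}=f\theta_s+\hat s\,\pi^*\p f$, so it is enough to let $s$ run through a local frame $e_1,\dots,e_r$. On each fiber the $\theta_{e_j}$ restrict to the differentials of the linear coordinates $\hat e_j$. Hence $\Lambda\oplus\overline\Lambda$ is the whole complexified cotangent bundle of $E^*$, and we declare $\Lambda$ to be the bundle of $(1,0)$-forms. Then $\pi$ is pseudoholomorphic and $\db\hat s=\pi^*\langle\xi,\db_Es\rangle$.
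\end{proof}

\section{Pseudoholomorphic disks and Hartogs extension}\label{disks}

In this section, $(M,J)$ is an almost complex $2n$-manifold, not necessarily compact, and $E\to M$ is a complex vector bundle with a pseudoholomorphic structure. We construct one family of disks and derive from it both unique continuation and the extension theorem. The family is a perturbation of the complex lines $z\mapsto(1-z)a+zb$.

\begin{lem}\label{twopoint}
Every point of $M$ has an open neighborhood $U$ and a $C^3$ map $F:\overline D\times U\times U\to M$ with the following properties.
\begin{enumerate}[(i)]
\item Each $F(\cdot,a,b)$ is pseudoholomorphic, with $F(0,a,b)=a$ and $F(1,a,b)=b$.
\item The derivatives of $F$ of all orders in $(a,b)$ exist and are continuous in $(z,a,b)$.
\item $\p_aF$ is invertible for $|z|\le\frac34$, and $\p_bF$ is invertible for $|z|\ge\frac14$.
\end{enumerate}
\end{lem}

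\begin{proof}
Using a chart, we may assume that $M=\C^n$, that the point is $0$, and that $J(0)=i$. Write $z=x+iy$ and $C^{k,\alpha}=C^{k,\alpha}(\overline D,\C^n)$. By (C), the operator $\p_x+i\p_y$ has a bounded right inverse $T:C^{2,\alpha}\to C^{3,\alpha}$. Subtracting a complex affine function of $z$ from $Tg$, we arrange that $Tg(0)=Tg(1)=0$ for all $g$. The map $h=(1-z)a+zb+Tg$ is pseudoholomorphic exactly when
$$\Psi(a,b,g):=\p_xh+J(h)\p_yh=g+(J(h)-i)\p_yh$$
vanishes. The map $\Psi:\C^n\times\C^n\times C^{2,\alpha}\to C^{2,\alpha}$ is smooth, and the term $(J(h)-i)\p_yh$ vanishes to second order at the origin. By the implicit function theorem, $\Psi=0$ has a solution $g(a,b)$ depending smoothly on small $(a,b)$, with $g(0,0)=0$ and $dg(0,0)=0$. Put
$$F(z,a,b)=(1-z)a+zb+\big(Tg(a,b)\big)(z).$$
As $(a,b)\mapsto F(\cdot,a,b)\in C^{3,\alpha}$ is smooth, $F$ is $C^3$ and satisfies (i) and (ii). At $a=b=0$ we have $\p_aF=(1-z)\,\mathrm{id}$ and $\p_bF=z\,\mathrm{id}$. So (iii) holds when $U$ is small.
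\end{proof}

\begin{cor}\label{unique}
If $M$ is connected and $s\in H^0(M,E)$ vanishes on a nonempty open set, then $s=0$.
\end{cor}

\begin{proof}
By Lemma \ref{total}, it suffices to treat a pseudoholomorphic function $f$ on a connected manifold. Take $U$ and $F$ as above, and suppose that $f$ vanishes near some $a\in U$. For any $b\in U$, the holomorphic function $f\circ F(\cdot,a,b)$ vanishes near $0$, hence on $\overline D$. Thus $f(b)=0$. It follows that the interior of $f^{-1}(0)$ is closed, so it is the whole manifold.
\end{proof}

\begin{defn}\label{avoid}
A \emph{sweeping family} in $M$ is a $C^3$ submersion $G:S\times P\to M$, where $S\subset\C$ is a connected open set and $P$ is a manifold, such that every $G_t=G(\cdot,t)$ is pseudoholomorphic. A closed set $Z\subset M$ is \emph{avoidable} if, for every sweeping family, the set of $t$ with $G_t(S)\cap Z=\emptyset$ is dense in $P$.
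\end{defn}

The family of constant curves $G(z,t)=t$ shows that an avoidable set has dense complement. The preimage of an avoidable set under a pseudoholomorphic submersion $\pi$ is avoidable, because $\pi\circ G$ is a sweeping family whenever $G$ is.

\begin{thm}\label{hartogs}
If $Z\subset M$ is avoidable, then the restriction $H^0(M,E)\to H^0(M\setminus Z,E)$ is bijective.
\end{thm}

\begin{proof}
Since $M\setminus Z$ is dense, local smooth extensions are unique, patch together, and are automatically pseudoholomorphic. We only have to find them.

First let $f$ be a pseudoholomorphic function on $M\setminus Z$. Given $a_0\in M$, take $U\ni a_0$ and $F$ from Lemma \ref{twopoint}. By (iii), the annuli
$$(z,b)\mapsto F(z,a_0,b),\qquad \tfrac14<|z|<1,\quad b\in U,$$
form a sweeping family. Fix $b$ for which the annulus misses $Z$. As $Z$ is closed, the circle $\{F(z,a,b):|z|=\frac12\}$ misses $Z$ for all $a$ in an open neighborhood $V\subset U$ of $a_0$. By (ii),
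$$\tilde f(a)=\frac1{2\pi}\int_0^{2\pi}f\big(F(\tfrac12e^{i\varphi},a,b)\big)\,d\varphi$$
is a smooth function on $V$. Again by (iii), the disks
$$(z,a)\mapsto F(z,a,b),\qquad |z|<\tfrac34,\quad a\in V,$$
form a sweeping family. So for a dense set of $a\in V$ the entire disk misses $Z$. Then $f$ is holomorphic along it, and the mean value formula gives $\tilde f(a)=f(F(0,a,b))=f(a)$. By continuity, $\tilde f=f$ on $V\setminus Z$. This proves the theorem for functions.

Now let $s\in H^0(M\setminus Z,E)$. By Lemma \ref{total}, $\hat s$ is a pseudoholomorphic function on the complement of the avoidable set $\pi^{-1}(Z)\subset E^*$, so it extends smoothly to $E^*$. The extension is linear on the fibers over $M\setminus Z$, hence on all fibers by continuity. It is therefore given by a smooth section of $E$ extending $s$.
\end{proof}

Avoidable sets arise from transversality. Recall that $h:S\to M$ is \emph{transverse} to $u:N\to M$ if the images of $dh_z$ and $du_x$ span $T_{u(x)}M$ whenever $h(z)=u(x)$. The next lemma is the usual parametric transversality theorem, and it explains our choice of the class $C^3$.

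\begin{lem}\label{trans}
Let $u:N\to M$ be smooth with $\dim N\le\dim M$, and let $G:S\times P\to M$ be a sweeping family. Then $G_t$ is transverse to $u$ for almost every $t\in P$.
\end{lem}

\begin{proof}
Since $G$ is a submersion, $W=\{(z,t,x):G(z,t)=u(x)\}$ is a $C^3$ manifold of dimension at most $\dim P+2$, and $G_t$ is transverse to $u$ whenever $t$ is a regular value of the projection $W\to P$. Now apply (A).
\end{proof}

For instance, a curve transverse to a submanifold of real codimension at least $3$ is disjoint from it. Properly embedded submanifolds of such codimension are thus avoidable. Taking a point in a $4$-manifold, we recover \cite[Theorem 1.4]{CZ}.

\section{Birational invariants}\label{bir}

Throughout this section, $u:X\to Y$ is a pseudoholomorphic map of degree one between closed almost complex $2n$-manifolds. We consider the open sets
$$X_0=\{x\in X: du_x\text{ is invertible}\},\qquad Y_0=u(X_0).$$

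\begin{lem}\label{inj}
The map $u$ is surjective, $X_0$ is nonempty, and $u:X_0\to Y_0$ is an isomorphism of almost complex manifolds.
\end{lem}

\begin{proof}
A complex linear isomorphism preserves orientation. Since the degree is one, every regular value of $u$ has exactly one preimage. A point outside $u(X)$ would be a regular value with no preimage, so $u$ is surjective. Regular values are dense by (A), so $X_0\ne\emptyset$.

If two points of $X_0$ had the same image, then by the inverse function theorem every point near that image would have at least two preimages. This contradicts the density of regular values. Hence $u:X_0\to Y_0$ is a diffeomorphism, and its inverse has complex linear differential.
\end{proof}

We come to the main step.

\begin{prop}\label{key}
Let $S\subset\C$ be a connected open set, and let $h:S\to Y$ be a $C^3$ pseudoholomorphic map transverse to $u$. Then $h(S)\subset Y_0$. Consequently, $Y\setminus Y_0$ is avoidable.
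\end{prop}

\begin{proof}
By transversality,
$$\Sigma=\{(z,x)\in S\times X: h(z)=u(x)\}$$
is a real surface of class $C^3$. Its tangent planes
$$T_{(z,x)}\Sigma=\{(\zeta,v)\in\C\times T_xX: dh_z(\zeta)=du_x(v)\}$$
are complex lines. By (B), $\Sigma$ is a possibly disconnected Riemann surface, and the projection $q:\Sigma\to S$ is holomorphic. It is proper because $X$ is compact, and surjective because $u$ is. The kernel of $dq$ at $(z,x)$ is $\{0\}\times\ker du_x$, so
\begin{equation}\label{reg}
(z,x)\text{ is a regular point of }q\iff x\in X_0.
\end{equation}
By Lemma \ref{inj}, $q$ is therefore injective on its set of regular points.

Since $q$ is surjective and $\Sigma$ has at most countably many components, $q$ is nonconstant on some component $\Sigma'$. The image $q(\Sigma')$ is open by the open mapping theorem and closed by properness, so $q(\Sigma')=S$. Near any point of $\Sigma'$, the map $q$ has the form $w\mapsto w^k$ with $k\ge1$. The points $w\ne0$ are regular, so injectivity forces $k=1$. Thus every point of $\Sigma'$ is regular. For each $z\in S$ we can now choose $(z,x)\in\Sigma'$, and \eqref{reg} gives $h(z)=u(x)\in Y_0$.

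The last assertion follows from Lemma \ref{trans}.
\end{proof}

\begin{thm}\label{iso}
For all $0\le p\le n$ and $m\ge1$, the pullback \eqref{pull} is an isomorphism.
\end{thm}

\begin{proof}
Consider the commutative diagram
$$\begin{array}{ccc}
H^0(Y,E_Y^{p,m})&\xrightarrow{\ u^*\ }&H^0(X,E_X^{p,m})\\[3pt]
\big\downarrow&&\big\downarrow\\[3pt]
H^0(Y_0,E_Y^{p,m})&\xrightarrow{\ u^*\ }&H^0(X_0,E_X^{p,m})
\end{array}$$
whose vertical arrows are restrictions. The left arrow is bijective by Proposition \ref{key} and Theorem \ref{hartogs}. The bottom arrow is bijective by Lemma \ref{inj}. The right arrow is injective by Corollary \ref{unique}. Hence the top arrow is bijective.
\end{proof}

\begin{cor}\label{numbers}
The manifolds $X$ and $Y$ have the same plurigenera, the same Kodaira dimension and the same Hodge numbers $h^{p,0}$.
\end{cor}

\begin{proof}
Take $p=n$ in Theorem \ref{iso} for the plurigenera, which determine the Kodaira dimension. Take $m=1$ for the Hodge numbers.
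\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{BZ} L. Bonthrone and W. Zhang, \emph{$J$-holomorphic curves from closed $J$-anti-invariant forms}, arXiv:1808.09356.

\bibitem{CZ} H. Chen and W. Zhang, \emph{Kodaira dimensions of almost complex manifolds I}, arXiv:1808.00885.

\bibitem{CZ2} H. Chen and W. Zhang, \emph{Kodaira dimensions of almost complex manifolds II}, arXiv:2004.12825.

\bibitem{Ch} S.-S. Chern, \emph{An elementary proof of the existence of isothermal parameters on a surface}, Proc. Amer. Math. Soc. \textbf{6} (1955), 771--782.

\bibitem{DT} P. de Bartolomeis and G. Tian, \emph{Stability of complex vector bundles}, J. Differential Geom. \textbf{43} (1996), 231--275.

\bibitem{De} R. Debalme, \emph{Kobayashi hyperbolicity of almost complex manifolds}, arXiv:math/9805130.

\bibitem{NW} A. Nijenhuis and W. B. Woolf, \emph{Some integration problems in almost-complex and complex manifolds}, Ann. of Math. (2) \textbf{77} (1963), 424--489.

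\bibitem{Sa} A. Sard, \emph{The measure of the critical values of differentiable maps}, Bull. Amer. Math. Soc. \textbf{48} (1942), 883--890.

\bibitem{Sh} B. Shiffman, \emph{On the removal of singularities of analytic sets}, Michigan Math. J. \textbf{15} (1968), 111--120.

\bibitem{Si} J.-C. Sikorav, \emph{Some properties of holomorphic curves in almost complex manifolds}, in: Holomorphic Curves in Symplectic Geometry, Progr. Math. \textbf{117}, Birkh\"auser, 1994, 165--189.

\bibitem{T} C. H. Taubes, \emph{$\mathrm{SW}\Rightarrow\mathrm{Gr}$: from the Seiberg--Witten equations to pseudo-holomorphic curves}, J. Amer. Math. Soc. \textbf{9} (1996), 845--918.

\bibitem{V} I. N. Vekua, \emph{Generalized Analytic Functions}, Pergamon Press, 1962.

\bibitem{Z} W. Zhang, \emph{Intersection of almost complex submanifolds}, Camb. J. Math. \textbf{6} (2018), 451--496.

\bibitem{Z3} W. Zhang, \emph{Almost complex Hodge theory}, arXiv:2203.09274.

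\end{thebibliography}

\end{document}
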